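\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption*}{Assumptions on the memory kernel}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Sobolev threshold for small sound waves]{The Sobolev threshold for small sound waves in inviscid media with thermal and molecular relaxation}
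\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ultrasound in an inviscid relaxing fluid is described by the Jordan--Moore--Gibson--Thompson equation with type I memory in the critical case, whose linearization decays only at the price of regularity. Global solutions were known for $n\geq3$ and data that are small in $L^1$ and in a Sobolev space of order $[3n/2]+6$. We show that smallness in $H^\sigma$ with $\sigma>n/2$ is enough, with no integrability assumption. Integrable data yield the decay rates of the linear problem. In three dimensions the result is exact: for $\sigma\leq3/2$ there are smooth data of arbitrarily small norm whose solutions blow up in finite time. In two dimensions we find the same threshold for small integrable data, up to the endpoint. The proofs use the fact that the memory gives short waves a Klein--Gordon mass, which acts long before the damping does.
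\end{abstract}

\maketitle

\section{Introduction}

Bubbles and chemical reactions make a fluid respond to a sound wave with a delay. Together with thermal relaxation, this delay leads to third-order wave equations with memory, which serve as models of high-intensity ultrasound; see \cite{Jordan,Kal}.

This work concerns the Jordan--Moore--Gibson--Thompson (JMGT) equation with memory of type I,
\begin{equation}\label{JMGT}
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t+\int_0^tg(r)\Delta\psi(t-r)\,dr=\big(k\psi_t^2+|\nabla\psi|^2\big)_t,
\end{equation}
posed on $\R^n$ in the critical case $b=\tau c^2$. The memory is then the only source of dissipation, and a wave of large frequency $N$ may need a time of order $N^2$ to decay. Nikoli\'c and Said-Houari \cite{NS} overcame this loss of regularity by a time-weighted energy method. They constructed global solutions for $n\geq3$, assuming that the data are small in $L^1$ and in a norm that controls
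\[
u=(\psi_t,\nabla\psi)
\]
in $H^{[3n/2]+6}$. In three dimensions this is $H^{10}$. They remarked that the regularity might not be optimal, and they left blow-up open, even for large data.

Our main results are Theorems~\ref{T1} and \ref{T2}. The first lowers the regularity to $H^\sigma$ with $\sigma>n/2$ and removes the $L^1$ assumption. It also covers $n=2$ for small integrable data. The second gives blow-up from small data of lower regularity. Together they show that, in $\R^3$ and for $k>0$, smallness in $H^\sigma$ guarantees global existence if and only if $\sigma>3/2$.

The gain comes from dispersion. At high frequencies, \eqref{JMGT} behaves like a Klein--Gordon equation with squared mass $g(0)/(\tau c^2)$. Quadratic interactions are therefore non-resonant, and they act for a time of order $N$ only. A packet of thickness $1/N$ and unit width needs an amplitude of order $1/N$ to blow up within this time. Its $H^\sigma$ norm is then of order $N^{\sigma-3/2}$, which explains the threshold.

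The paper is arranged as follows. Section~\ref{S2} reviews the model and earlier work. Section~\ref{S3} states the results and rewrites the equation. Section~\ref{S4} treats the linearization and introduces our norms. In Section~\ref{S5} we prove Theorem~\ref{T1}, assuming four bounds that are established in Sections~\ref{S6} and \ref{S7}. Section~\ref{S8} is devoted to blow-up. We close with open questions, and two appendices contain the proofs of the linear estimates.

\section{Relaxing acoustic media and related work}\label{S2}

In \eqref{JMGT}, $\psi$ is the acoustic velocity potential, $c>0$ is the speed of sound, and $\tau>0$ is the thermal relaxation time. The difference $b-\tau c^2$ is the sound diffusivity. The coefficient $k$ is positive in applications, and the typical kernel is $g(r)=g(0)e^{-r/\tau}$. A recent survey is \cite{Kal}.

For positive diffusivity, the linear decay involves no loss of derivatives. Small solutions on $\R^n$ are studied without memory in \cite{RS,SH,CT} and with memory in \cite{NS2}. In particular, \cite{SH} lowers the regularity of the data and replaces $L^1$ by a Besov space.

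For zero diffusivity and $g=0$, blow-up in dimensions $n\leq3$ is shown in \cite{CLPQ}. Large-data blow-up on bounded domains is treated in \cite{NW}. A memory acting on both $\psi$ and $\psi_t$ restores exponential stability on bounded domains \cite{Las}, while memory of type I does not \cite{DLP}. The corresponding linear estimates of regularity-loss type on $\R^n$ are due to Bounadja and Said-Houari \cite{BS}. To our knowledge, \cite{NS} has remained the best global result for \eqref{JMGT} in the critical case; cf.~\cite{Kal}.

Several of our tools come from other contexts.
\begin{itemize}
\item Removing derivatives from a memory term by a resolvent kernel is MacCamy's device \cite{Mac}. It was applied to the linear third-order equation in \cite{BP}. A correction of order $|\xi|^{-1}$ to the high-frequency phase also appears in the linear analysis of a weakly damped model in \cite{CLL}.
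\item The absence of quadratic resonances for the Klein--Gordon equation underlies Shatah's normal form \cite{Sha}. Schottdorf \cite{Sch} combined it with modulation decompositions to treat nonlinearities without derivatives and data without decay.
\item To handle derivatives we use $L^1_tL^\infty_x$ bounds on angular sectors, in the spirit of \cite{Tat,KST}.
\item Averaging near a wave front to prove blow-up goes back to \cite{John,Sid}. Concentrating data near a characteristic plane is an idea of Lindblad \cite{Lin}.
\end{itemize}

\section{Preliminaries and the main results}\label{S3}

\begin{assumption*}
The function $g:(0,\infty)\to[0,\infty)$ is convex, $g(r)\leq Ce^{-\zeta r}$ for some $C,\zeta>0$, and $0<\int_0^\infty g(r)\,dr<c^2$.
\end{assumption*}

These conditions hold throughout. They follow from the hypotheses (G1)--(G4) of \cite{NS} for $g\not\equiv0$, where $g'$ is understood to be absolutely continuous on $(0,\infty)$ as in \cite{DLP}. Note that $g'(0+)=-\infty$ is allowed.

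\subsection{Notation}
Functions of $t\geq0$ are extended by zero, $L^pL^q$ stands for $L^p(\R;L^q(\R^n))$, and $*$ is convolution in time. A hat denotes the Fourier transform in $x$, with variable $\xi$ and $\rho=|\xi|$. A tilde denotes the Laplace transform in $t$, with variable $\lambda$, combined with the Fourier transform in $x$ where applicable. The space-time Fourier transform is $\F$, with variables $(\omega,\xi)$.

We fix an even $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. The letters $L,M,N,d$ denote powers of two. The projection $P_N$ has symbol $\chi(\rho/N)-\chi(2\rho/N)$, and $u_N=P_Nu$. A function \emph{has frequency $N$} if its spatial Fourier transform is supported in $N/2\leq\rho\leq2N$. Bernstein's inequality and the tame product estimate in $H^\sigma$ are used freely; see \cite{BCD}.

\subsection{The main results}
We prescribe $(\psi,\psi_t,\psi_{tt})|_{t=0}=\Psi_0=(\psi_0,\psi_1,\psi_2)$ and set
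\[
\|\Psi_0\|_\sigma=\|\nabla\psi_0\|_{H^\sigma}+\|\psi_1\|_{H^\sigma}+\|\psi_2\|_{H^{\sigma-1}},\qquad \sigma_n=\tfrac12\max\{3,n\}.
\]
As in \cite{NS}, let $U=(\psi_t+\tau\psi_{tt},\nabla(\psi+\tau\psi_t),\nabla\psi_t)$ and $U_0=U(0)$. For $\sigma>n/2$, a solution on $[0,T)$ is a distributional solution of \eqref{JMGT} with $u\in C([0,T);H^\sigma)$ and $\psi_{tt}\in C([0,T);H^{\sigma-1})$.

\begin{theorem}\label{T1}
Let $b=\tau c^2$, $k\in\R$, $n\geq2$, and $\sigma>\sigma_n$. If $n\geq3$, put $\eps=\|\Psi_0\|_\sigma$. If $n=2$, assume that $g'(0+)>-\infty$ and put $\eps=\|\Psi_0\|_\sigma+\|U_0\|_{L^1}$. There is $\eps_0>0$ such that \eqref{JMGT} has a unique global solution whenever $\eps\leq\eps_0$.

Suppose in addition that $U_0\in L^q$ for some $q\in[1,2]$, which is automatic for $q=2$, and let $\beta=n(\frac1q-\frac12)$. If $(n,q)\neq(3,2)$, then
\begin{align}
\|u(t)\|_{\dot H^j}&\leq\mathcal M\,(1+t)^{-\frac12\min\{\beta+j,\ \sigma-j\}},&&0\leq j\leq\sigma,\label{dec1}\\
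\|\psi_{tt}(t)\|_{\dot H^j}&\leq\mathcal M\,(1+t)^{-\frac12\min\{\beta+j+1,\ \sigma-j-1\}},&&0\leq j\leq\sigma-1,\label{dec2}
\end{align}
where $\mathcal M=C(\eps+\|U_0\|_{L^q})\exp(C\|U_0\|_{L^q})$. If $(n,q)=(3,2)$, then \eqref{dec1} holds with $C\eps(2+t)^{C\eps}$ in place of $\mathcal M$.
\end{theorem}

We say that a solution \emph{blows up} if its maximal existence time $T^*$ is finite. In that case $\limsup_{t\uparrow T^*}\|u(t)\|_{L^\infty}=\infty$; see Section~\ref{S34}.

\begin{theorem}\label{T2}
Let $b=\tau c^2$, $k>0$, $n\geq2$, and $\eps>0$.
\begin{enumerate}
\item[(a)] If $\sigma<\max\{\frac32,\frac n2-1\}$, there are $C_c^\infty$ data with $\|\Psi_0\|_\sigma+\|U_0\|_{L^1}<\eps$ whose solution blows up.
\item[(b)] If $n=3$, there are Schwartz data with $\|\Psi_0\|_{3/2}<\eps$ whose solution blows up.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $n=3$, $b=\tau c^2$, and $k>0$. All Schwartz data with sufficiently small norm $\|\Psi_0\|_\sigma$ give global solutions if and only if $\sigma>3/2$.
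\end{corollary}

\subsection{Discussion of the main results}
\begin{itemize}
\item The norm of order $s\geq[3n/2]+5$ in \cite{NS} dominates $\|\Psi_0\|_{s+1}$. With $\sigma=s+1$ and $q=1$, estimates \eqref{dec1} and \eqref{dec2} give
\[
\|\nabla^jU(t)\|_{L^2}\ls(1+t)^{-n/4-j/2}\qquad\text{for }j\leq(2s-n)/4,
\]
as well as the rates stated there for $\psi_t$ and $\psi_{tt}$. Thus the existence and decay assertions of \cite[Theorem 3.1]{NS} are special cases. We do not reproduce the weighted energy inequality of that paper, which is formulated in other norms.
\item The two exponents in \eqref{dec1} are the low-frequency rate and the regularity-loss rate of the linear problem; cf.~\cite{BS}. The nonlinearity causes no further loss, and the estimate extends to the top order $j=\sigma$. For $n\geq3$, the $L^q$ norm need not be small.
\item For $n=2$, the two theorems locate the threshold at $3/2$ but leave the endpoint open. For $n\geq4$, they only place it between $\max\{\frac32,\frac n2-1\}$ and $\frac n2$.
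\item The proof of Theorem~\ref{T1} applies to any quadratic form in $u$ with constant coefficients in place of $k\psi_t^2+|\nabla\psi|^2$.
\end{itemize}

\subsection{The Klein--Gordon form and short-time existence}\label{S34}
The substitution $t=\tau t'$, $x=c\tau x'$, $\psi=c^2\tau\psi'$ reduces the problem to $\tau=c=1$. It replaces $k$ by $kc^2$ and $g$ by $\tau c^{-2}g(\tau\,\cdot)$. From now on, $c$ denotes a small positive constant, and $c_g^2=1-\int g\in(0,1)$. We write $Q(u)=k\psi_t^2+|\nabla\psi|^2$ and let $B$ be the associated symmetric bilinear form.

Let $h=g*e^{-t}$, so that $\int h=\int g<1$. Fix $\delta_1>0$ with $2\delta_1<\min\{1,\zeta\}$ and $\int e^{2\delta_1t}h\,dt<1$. Define $\mu=\sqrt{g(0)}>0$ and
\[
p=e^{-t}+e^{-t}*h+e^{-t}*h*h+\cdots\geq0,\quad \kappa_2=g*p-p,\quad \kappa_1=g'+\mu^2\kappa_2+g'*\kappa_2.
\]
Then $e^{2\delta_1t}\kappa_1\in L^1$, while $e^{2\delta_1t}p$ and $e^{2\delta_1t}\kappa_2$ belong to $L^1\cap L^\infty$. Moreover,
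\[
\tilde p=\frac1{1+\lambda-\tilde g},\qquad\lambda\tilde p=1+\tilde\kappa_2,\qquad m(\lambda):=\lambda^2\tilde g\tilde p=\mu^2+\tilde\kappa_1.
\]
The characteristic function $D=(1+\lambda)(\lambda^2+\rho^2)-\rho^2\tilde g$ therefore satisfies
\begin{equation}\label{KG}
\tilde pD=\lambda^2+\rho^2+\mu^2+\tilde\kappa_1(\lambda).
\end{equation}
This is a Klein--Gordon symbol, up to a term that tends to zero as $|\lambda|\to\infty$.

With $\psi_*=\psi_1+\psi_2-Q(u(0))$, equation \eqref{JMGT} becomes
\begin{equation}\label{Lap}
D\tilde\psi=(\lambda^2+\lambda+\rho^2)\hat\psi_0+\lambda\hat\psi_1+\hat\psi_*+\lambda\widetilde{Q(u)}.
\end{equation}
Equivalently,
\begin{equation}\label{IE}
u=u^{\lin}+K*Q(u),\qquad\tilde K=\frac{\lambda(\lambda,i\xi)}{D}=\frac{(1+\tilde\kappa_2)(\lambda,i\xi)}{\lambda^2+\rho^2+m(\lambda)},
\end{equation}
where $K(t)=(K_0,\dots,K_n)$ acts as a Fourier multiplier and
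\begin{equation}\label{ulin}
D\,\tilde u^{\lin}=\Big(\rho^2(\tilde g-1)\hat\psi_0+\lambda^2\hat\psi_1+\lambda\hat\psi_*,\ \ i\xi\big[(\lambda^2+\lambda+\rho^2)\hat\psi_0+\lambda\hat\psi_1+\hat\psi_*\big]\Big).
\end{equation}
Integrating \eqref{JMGT} once gives
\begin{equation}\label{psitt}
\psi_{tt}=\Delta\psi+Q(u)-e^{-t}*\big(Q(u)+g*\Delta\psi\big)+e^{-t}\big(\psi_2-\Delta\psi_0-Q(u(0))\big).
\end{equation}

In Section~\ref{S4} we show that $|\hat K|\ls1$ and $u^{\lin}\in C([0,\infty);H^\sigma)$. For $\sigma>n/2$ we have $\|Q(u)\|_{H^\sigma}\ls\|u\|_{L^\infty}\|u\|_{H^\sigma}$. Hence Picard iteration and Gronwall's lemma give a unique maximal solution of \eqref{IE}, which continues as long as $\|u\|_{L^\infty}$ stays bounded. In particular, $T^*$ does not depend on $\sigma$, and smooth data remain smooth.

\section{Auxiliary estimates for the linearization}\label{S4}

Let $\phi_0(\rho)=\sqrt{\rho^2+\mu^2}$. The next two statements are proved in Appendices~\ref{AA} and \ref{AB}.

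\begin{proposition}\label{Plin}
\textup{(i)} Near $\rho=0$, the function $D$ has two conjugate analytic zeros
\[
\lambda_\pm(\rho)=\pm ic_g\rho-\gamma_0\rho^2+O(\rho^3),\qquad\gamma_0>0.
\]
Fix a sufficiently small $\rho_0\in(0,1)$. For every $R$ there is $\delta>0$ such that, for $\rho\leq R$,
\begin{align*}
\hat K(t)&=\sum_\pm a_\pm e^{t\lambda_\pm}+O(e^{-\delta t}),\\
\hat u^{\lin}(t)&=\sum_\pm\hat f^\pm e^{t\lambda_\pm}+O\big(e^{-\delta t}(\rho|\hat\psi_0|+|\hat\psi_1|+|\hat\psi_*|)\big).
\end{align*}
Here $a_\pm$ and $\hat f^\pm$ vanish for $\rho>\rho_0$, $|a_\pm|\ls\rho$, and $|\hat f^\pm|\ls\rho|\hat\psi_0|+\rho|\hat\psi_1|+|\hat\psi_*|$.

\textup{(ii)} For large $\rho$ there is a real function $\phi=\phi_0+o(1/\rho)$ with $|\phi'-1|+|\phi''|\ls1/\rho$ such that
\begin{equation}\label{Kbound}
|\hat K(t,\xi)|\ls e^{-ct/\rho^2},\qquad|\tilde K(i\omega-\theta,\xi)|\ls\frac1{\big||\omega|-\phi(\rho)\big|+\rho^{-2}}\quad(0\leq\theta\leq c\rho^{-2}).
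\end{equation}
If $g'(0+)>-\infty$, one may take $\phi=\phi_0$.
\end{proposition}

For $n=2$ we always take $\phi=\phi_0$. Let $\chi_N$ be a smooth radial bump at scale $N$, supported in $N/4\leq\rho\leq4N$ and equal to one for $N/2\leq\rho\leq2N$.

\begin{lemma}\label{Ldisp}
Let $\varphi$ be real, with $\varphi'\approx1$ and $|\varphi''|\ls1/N$ on $[N/4,4N]$. Then
\begin{equation}\label{disp1}
\Big|\int e^{ix\cdot\xi+it\varphi(\rho)}\chi_N^2\,d\xi\Big|\ls N^n(1+N|t|)^{-\min\{1,(n-1)/2\}}.
\end{equation}
If $n=2$, $\varphi=\phi_0$, and $N$ is large, the integral is also $O(N^2(1+|t|)^{-1})$. Furthermore, if $f$ has frequency $N$ and $\hat f$ vanishes for $\rho>\rho_0$, then
\begin{equation}\label{disp2}
\|e^{t\lambda_\pm(|\nabla|)}f\|_{L^2L^\infty}+N\|e^{t\lambda_\pm(|\nabla|)}f\|_{L^1L^\infty}\ls\Gamma_N\|f\|_{L^2}
\end{equation}
on $t\geq0$, where $\Gamma_N=N^{(n-1)/2}\log^{1/2}(2+1/N)$ for $n\geq3$ and $\Gamma_N=N^{1/4}$ for $n=2$.
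\end{lemma}

Fix a power of two $c_0<\min\{1,\mu^2\}/100$ and put $d_N=c_0/N$. Next fix a power of two $N_0\geq64(1+\mu)$ so large that the following hold:
\begin{itemize}
\item Proposition~\ref{Plin}(ii) applies for $\rho\geq N_0/2$;
\item $|\phi-\phi_0|\leq d_N/4$ at each frequency $N>N_0$;
\item the series in the proof of Lemma~\ref{LZ} converge.
\end{itemize}
We call $N$ \emph{high} if $N>N_0$ and \emph{low} otherwise. Later constants may depend on $N_0$.

\subsection{Splitting the linear solution}
Until the end of Section~\ref{S7} we work under the hypotheses of Theorem~\ref{T1}, with $\eps\leq1$ and $\eps_q=\eps+\|U_0\|_{L^q}$. Note that $\eps_2\ls\eps$.

\begin{lemma}\label{Lsplit}
We have $u^{\lin}=z+y+v^{\lin}$ with the following properties.
\begin{enumerate}
\item[(a)] $z=\sum_\pm e^{t\lambda_\pm(|\nabla|)}f^\pm$, where $\|f^\pm\|_{L^2}\ls\eps$ and $\|f_N^\pm\|_{L^2}\ls N^\beta\eps_q$. The function
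\[
\Theta(t)=\int_0^t\|z(r)\|_{L^\infty}\,dr
\]
satisfies $\Theta(t)\ls\eps\log(2+t)$. If $(n,q)\neq(3,2)$, then $\Theta(\infty)\ls\eps_q$.
\item[(b)] $\|y(t)\|_{H^\sigma}\ls\eps e^{-\delta t}$ for some $\delta>0$.
\item[(c)] The components of $v^{\lin}$ are finite sums of terms $K_j*(\vartheta\otimes f)$. Here $\|f\|_{H^\sigma}\ls\eps$, $\hat f$ vanishes for $\rho\leq2N_0$, and $\vartheta$ is a measure on $[0,\infty)$ with $\int e^{\delta t}d|\vartheta|\ls1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho\leq2N_0$, apply Proposition~\ref{Plin}(i) and put the remainder into $y$. The bounds on $f^\pm$ follow from $|\hat f^\pm|\ls|\hat U_0|+|\widehat{Q(u(0))}|$ and Bernstein's inequality.

By \eqref{disp2}, $\Theta(\infty)\ls\sum_{N,\pm}N^{-1}\Gamma_N\|f^\pm_N\|_{L^2}$. This sum is $O(\eps)$ if $n\geq4$. It is also $O(\eps)$ if $n=2$, where $\|f_N^\pm\|_{L^2}\ls N\eps$. For $n=3$ it is $O(\eps_q)$ as soon as $\beta>0$. For $n=3$ and general data, we use both parts of \eqref{disp2} and the Cauchy--Schwarz inequality:
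\[
\Theta(t)\ls\sum_{N,\pm}\min\{1,Nt^{1/2}\}\log^{1/2}(2+1/N)\|f_N^\pm\|_{L^2}\ls\eps\log(2+t).
\]

For $\rho>2N_0$, let $E_j=\lambda^j\rho^{2-j}/D$. By \eqref{ulin}, each component of $\tilde u^{\lin}$ is a sum of terms $E_j\hat f$ with $j\in\{0,1,2\}$ and $\tilde gE_0\hat f$, where $\|f\|_{H^\sigma}\ls\eps$. Now
\[
E_2=\tilde K_0,\qquad E_1=-i\rho^{-1}\sum_{j\geq1}\xi_j\tilde K_j,\qquad E_0=\tilde p-(1+\tilde g\tilde p)\tilde K_0.
\]
The terms $p(t)f$ and $(g*p)(t)f$ go into $y$, and the others form $v^{\lin}$.
\end{proof}

\subsection{Auxiliary norms}
Let $N$ be high and let $w$ have frequency $N$. With $\mm=\big||\omega|-\phi(\rho)\big|+N^{-2}$, set
\[
\|w\|_{S_N}=\|w\|_{L^\infty L^2}+\sup_{d}d^{1/2}\|\one_{\{\mm\geq d\}}\F w\|_{L^2},\qquad\|F\|_{S_N^*}=\sup_{\|w\|_{S_N}\leq1}\Big|\iint Fw\,dx\,dt\Big|.
\]
For low $N$ we put $S_N=L^\infty L^2$.

At a high frequency $N$ and for $d\leq N/8$, let $\Pi_{\leq d}$ have symbol $\sum_\pm\chi((\omega\mp\phi_0(\rho))/d)$. Let $\Pi_d=\Pi_{\leq d}-\Pi_{\leq d/2}$ and $\Pi_{>d}=1-\Pi_{\leq d}$. For $\nu\in\mathbb S^{n-1}$, let $A^\nu=A^\nu_{N,d}$ be the angular cutoff with symbol $\chi\big((N/d)^{1/2}|\xi/\rho-\nu|\big)$. We define
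\begin{gather*}
\|w\|_{Z_{N,d}}=\int_\R\sup_\nu\|A^\nu\Pi_dw(t)\|_{L^\infty}\,dt,\\
\|w\|_{Z_N}=\|\Pi_{>N/16}w\|_{L^1L^\infty}+\sup_{d_N<d\leq N/16}\|w\|_{Z_{N,d}}.
\end{gather*}

Let $\eta=\min\{1,(\sigma-\sigma_n)/4\}$. For $v\in C([0,\infty);L^2)$, our first norm is
\begin{align*}
\|v\|_\Y={}&\|v\|_{L^\infty L^2}+\sup_{N>N_0}\Big(N^{\sigma_n+3\eta}\|v_N\|_{S_N}+N^{2\eta}\|v_N\|_{Z_N}\Big)\\
&+\sup_{N\leq N_0}\Big(N^{1/8}\|v_N\|_{L^2L^2}+N^{-7/8}\|v_N\|_{L^2L^\infty}+N^{-1/8}\|v_N\|_{L^1L^\infty}\Big).
\end{align*}
The second norm records the decay. Given a parameter $\Lambda\geq1$, introduce the weights
\[
W_N(t)=e^{-\Lambda\Theta(t)}\times\begin{cases}(N^2+t)^{\sigma/2},&N>N_0,\\ N^{-\beta}(1+N^2t)^{\sigma/2},&N\leq N_0.\end{cases}
\]
With $I_N(T)=[T-N^2,T]$, put
\[
x_N(v)=\begin{cases}\sup_{T\geq0}W_N(T)\|\one_{I_N(T)}v_N\|_{S_N},&N>N_0,\\ \sup_{t\geq0}W_N(t)\|v_N(t)\|_{L^2},&N\leq N_0,\end{cases}
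\]
and
\[
\|v\|_{\X_\beta}=\sup_{N\leq N_0}x_N(v)+\Big(\sum_{N>N_0}x_N(v)^2\Big)^{1/2}.
\]
For all $N$ and $t$ we have $W_N(t)\|v_N(t)\|_{L^2}\leq x_N(v)$, and $\|v\|_{\X_0}\ls\|v\|_{\X_\beta}$. The space $\E=\Y\cap\X_0$, with the sum of the two norms, is a Banach space.

\section{Proof of the global existence result}\label{S5}

We prove Theorem~\ref{T1} here, taking the following bounds for granted. Write $\ell=z+y$.

\begin{proposition}\label{Pkey}
If $\eps$ is small enough in terms of $\Lambda$, then
\begin{align}
&\|v^{\lin}+K*Q(\ell)\|_\Y\ls\eps,\qquad\|v^{\lin}+K*Q(\ell)\|_{\X_\beta}\ls\eps_q,\label{k1}\\
&\|K*B(v,v')\|_\Y\ls\|v\|_\Y\|v'\|_\Y,\qquad\|K*B(\ell,v)\|_\Y\ls\eps\|v\|_\E,\label{k2}\\
&\|K*B(v,v')\|_{\X_\beta}\ls\|v\|_\Y\|v'\|_{\X_\beta}+\|v\|_{\X_\beta}\|v'\|_\Y,\label{k3}\\
&\|K*B(\ell,v)\|_{\X_\beta}\ls(\Lambda^{-1}+\eps)\|v\|_{\X_\beta}+\eps_q\|v\|_\Y.\label{k4}
\end{align}
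The constants do not depend on $\Lambda$ or $q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T1}]
Writing $u=\ell+v$ turns \eqref{IE} into
\[
v=\Phi(v):=v^{\lin}+K*Q(\ell)+2K*B(\ell,v)+K*Q(v).
\]
Use Proposition~\ref{Pkey} with $q=2$. For a suitable $C_1$, the map $\Phi$ has Lipschitz constant $O(\Lambda^{-1}+\eps)$ on the ball $\|v\|_\E\leq C_1\eps$, and $\|\Phi(0)\|_\E\leq C_1\eps/2$. We choose $\Lambda$ large and then $\eps_0$ small, and obtain a fixed point $v$. The function $u=\ell+v$ is locally bounded in $H^\sigma$ and solves \eqref{IE}. It is therefore continuous in $H^\sigma$, and it yields the unique solution of Section~\ref{S34}.

If $U_0\in L^q$, then $\|\Phi(v)\|_{\X_\beta}\leq C\eps_q+\frac12\|v\|_{\X_\beta}$ on the same ball. The Picard iterates starting from zero stay bounded in $\X_\beta$, so $\|v\|_{\X_\beta}\ls\eps_q$. Together with Lemma~\ref{Lsplit}, this gives
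\[
\|u(t)\|_{\dot H^j}^2\ls e^{2\Lambda\Theta(t)}\eps_q^2\Big((1+t)^{j-\sigma}+\sum_{N\leq N_0}N^{2(j+\beta)}(1+N^2t)^{-\sigma}\Big).
\]
If $0<j+\beta<\sigma$, the sum is $O((1+t)^{-j-\beta})$. If $j+\beta\geq\sigma$, it is $O((1+t)^{-\sigma}\log(2+t))$. In this case $j>0$, because $\beta\leq n/2<\sigma$, so the first term dominates. If $j=\beta=0$, we use the $\Y$ norm instead. The bounds on $\Theta$ now give \eqref{dec1} and its variant for $(n,q)=(3,2)$.

To prove \eqref{dec2}, we use $\|u_{\leq M}\|_{L^\infty}\ls M\|u\|_{H^\sigma}$ for the interactions of a low with a high frequency, and Bernstein's inequality for the others. This yields
\[
\|P_NQ(u)\|_{L^2}\ls\|u\|_{H^\sigma}\sum_{M\geq N/8}(N/M)^{n/2}M\|u_M\|_{L^2}.
\]
Hence $\|Q(u)\|_{\dot H^j}\ls\|u\|_{H^\sigma}\|u\|_{\dot H^{j+1}}$ for $j\geq0$. Insert this bound and \eqref{dec1} into \eqref{psitt}. Convolution with an exponentially decaying kernel preserves polynomial rates, so \eqref{dec2} follows.
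\end{proof}

\section{High-frequency analysis in the critical case}\label{S6}

All frequencies in this section are high.

\begin{lemma}\label{LS}
Let $w$ have frequency $N$.
\begin{enumerate}
\item[(a)] $\|w\|_{L^2L^2}\ls N\|w\|_{S_N}$ and $\|w\|_{L^2L^\infty}\ls N^{\sigma_n-1/2}(\log N)^2\|w\|_{S_N}$.
\item[(b)] The operators $\Pi_{\leq d}$ are uniformly bounded on $L^pL^2$ and on $S_N$. For $d\geq d_N$, we have $\|\Pi_{>d}w\|_{L^2L^2}\ls d^{-1/2}\|w\|_{S_N}$.
\item[(c)] Multiplication by a function $f(t)$ has norm $O(\|f\|_{L^\infty}+\operatorname{Var}f)$ on $S_N$ and on $S_N^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound holds because $\mm\geq N^{-2}$. For the second, split $\F w$ into the regions $d\leq\mm<2d$ with $d\geq N^{-2}$. The piece of index $d$ has $L^2$ norm at most $d^{-1/2}\|w\|_{S_N}$. The pieces with $d>N$ are summed by Bernstein's inequality.

For $d\leq N$, let $\mathcal T$ have symbol $\chi((\omega\mp\phi)/2d)\chi_N$. The kernel of $\mathcal T\mathcal T^*$ is bounded by $Cd(1+d|t|)^{-2}$ times the modulus of the integral in Lemma~\ref{Ldisp}. Its $L^1L^\infty$ norm is thus $O(dN^{2\sigma_n-1}\log N)$. Consequently $\mathcal T:L^2L^2\to L^2L^\infty$ has norm $O\big((dN^{2\sigma_n-1}\log N)^{1/2}\big)$. There are $O(\log N)$ such pieces.

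(b) After conjugation by $e^{\pm it\phi_0(|\nabla|)}$, each half of $\Pi_{\leq d}$ is a convolution in time with an $L^1$ kernel. On the support of the symbol of $\Pi_{>d}$ we have $\mm\geq d/2$, by the choice of $N_0$.

(c) Let $f^\flat$ be the smooth truncation of $f$ to time frequencies at most $d/2$. Then $\|f^\flat\|_{L^\infty}\ls\|f\|_{L^\infty}$ and $\|f-f^\flat\|_{L^2}\ls d^{-1/2}\operatorname{Var}f$. On $\{\mm\geq d\}$, the transform of $f^\flat w$ depends only on $\one_{\{\mm\geq d/2\}}\F w$. The term $(f-f^\flat)w$ is bounded using $w\in L^\infty L^2$. Duality gives the claim for $S_N^*$.
\end{proof}

\begin{remark}
If $n=2$ and $g'(0+)=-\infty$, then \eqref{disp1} still gives part \textup{(a)} with $\sigma_n=7/4$. The rest of the proof is unchanged, so Theorem~\ref{T1} holds for such kernels when $\sigma>7/4$.
\end{remark}

\begin{lemma}\label{LD}
If $F\in L^1L^2$ has frequency $N$, then
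\begin{gather}
\|K*F\|_{S_N}\ls\|F\|_{S_N^*}\leq\|F\|_{L^1L^2},\label{D1}\\
\|\one_{I_N(T)}K*F\|_{S_N}\ls\sum_{j\geq0}e^{-cj}\|\one_{I_N(T-jN^2)}F\|_{S_N^*}.\label{D2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be convolution with $e^{\theta t}K$, where $0\leq\theta\leq cN^{-2}$. By \eqref{Kbound}, its multiplier is $O(1)$ for each $t$, and its space-time symbol is $O(1/\mm)$. For fixed $\xi$, we have $\|\mm^{-1}\one_{\{\mm\geq d\}}\|_{L^2_\omega}\ls d^{-1/2}$. It follows that
\[
\|\mathcal T^*G\|_{S_N}\ls\|G\|_{L^1L^2}.
\]
If $\F G$ is supported in $\{\mm\geq d\}$, it also follows that
\[
\|\mathcal T^*G\|_{S_N}\ls d^{-1/2}\|G\|_{L^2L^2}.
\]
Here the $L^\infty L^2$ norm is estimated by the Cauchy--Schwarz inequality in $\omega$. The $S_N$ norm is computed by testing against these two kinds of functions $G$. Hence $\|\mathcal TF\|_{S_N}\ls\|F\|_{S_N^*}$, and $\theta=0$ gives \eqref{D1}.

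For \eqref{D2}, only the pieces $F_j=\one_{I_N(T-jN^2)}F$ with $j\geq0$ contribute, by causality. Take $\theta=cN^{-2}$, write $K*F_j=e^{-\theta(t-T)}\mathcal T(e^{\theta(\cdot-T)}F_j)$, and apply Lemma~\ref{LS}(c) twice.
\end{proof}

\begin{lemma}\label{LZ}
If $F$ has frequency $N$ and $d_N<d\leq N/16$, then
\begin{gather}
\|K*F\|_{Z_{N,d}}\ls d^{-1}\|F\|_{L^1L^\infty},\qquad\|K*F\|_{Z_{N,d}}\ls N^{\sigma_n}\|F\|_{L^1L^2},\label{Z1}\\
\|\Pi_{>N/16}K*F\|_{L^1L^\infty}\ls N^{n/2-1}\|F\|_{L^1L^2}.\label{Z2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|s\|_{\mathbb A}$ be the $L^1(\R^{1+n})$ norm of $\F^{-1}s$. This norm is submultiplicative and invariant under linear changes of variables. Put $D_0=\phi_0^2-\omega^2$. Let $s_0$ be the part with $\omega>0$ of the symbol of $\chi_NA^{e_1}\Pi_d$. The part with $\omega<0$ is treated in the same way.

Write $\xi=(\xi_1,\xi')$ and use the variables
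\[
(\omega-\xi_1)/d,\qquad\xi_1/N,\qquad\xi'/\sqrt{Nd}.
\]
We have $\phi_0-\xi_1=(|\xi'|^2+\mu^2)/(\phi_0+\xi_1)$ and $Nd\geq c_0$. Thus, in these variables, $s_0$ has bounded support, and both $s_0$ and $D_0/(Nd)$ have uniformly bounded derivatives there. Also $|D_0|\approx Nd$ and $\omega\approx N$ on this support. The same is true for a slightly wider cutoff $s_1$ that equals one on the support of $s_0$. Therefore
\[
\|s_0\,(\omega,\xi)/D_0\|_{\mathbb A}\ls d^{-1},\qquad\|s_1/D_0\|_{\mathbb A}\ls(Nd)^{-1}\leq c_0^{-1}.
\]

Let $\kappa_{1,N}$ be obtained from $\kappa_1$ by the multiplier $1-\chi(\omega/cN)$. Then $\|\kappa_{1,N}\|_{L^1}\to0$ as $N\to\infty$. By \eqref{IE},
\[
s_0\tilde K(i\omega,\xi)=(1+\tilde\kappa_2)\frac{is_0\,(\omega,\xi)}{D_0}\sum_{j\geq0}\Big(-\frac{s_1}{D_0}\tilde\kappa_{1,N}\Big)^j.
\]
For large $N_0$ the series converges geometrically, and $\|s_0\tilde K\|_{\mathbb A}\ls d^{-1}$.

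The kernels of $\chi_NA^\nu\Pi_dK$ for different $\nu$ are spatial rotations of one another. Their $L^1_x$ norms at a given time are therefore equal, which proves the first bound in \eqref{Z1}. Their spatial Fourier supports have measure $O(N(Nd)^{(n-1)/2})$. The second bound follows from Bernstein's inequality and
\[
d^{-1}\big(N(Nd)^{(n-1)/2}\big)^{1/2}=N^{(n+1)/4}d^{(n-5)/4}\ls N^{\max\{3/2,\,n/2-1\}}\leq N^{\sigma_n}.
\]

Finally, let $s_0$ be the symbol of $\chi_N\Pi_{>N/16}$. On its support, $|D_0|\approx N^2+\omega^2$. A dyadic decomposition in $|\omega|\gtrsim N$ gives $\|s_0\,(\omega,\xi)/D_0\|_{\mathbb A}\ls N^{-1}$ and $\|s_1/D_0\|_{\mathbb A}\ls N^{-2}$. The same series, now with $\kappa_1$ itself, and Bernstein's inequality yield \eqref{Z2}.
\end{proof}

The proofs of Lemmas~\ref{LD} and \ref{LZ} also cover $F=\vartheta\otimes f$ for a finite measure $\vartheta$, with $|\vartheta|(\R)\|f\|_{L^2}$ in place of $\|F\|_{L^1L^2}$.

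The next lemma is where the mass is used. Its constant involves only the lower input frequency.

\begin{lemma}\label{LT}
Let the scalar functions $f$, $w$, $w'$ have frequencies $L$, $M$, $N$, where $L\leq M$. Then
\[
\Big|\iint fww'\,dx\,dt\Big|\ls(\log L)^2\big(L^{\sigma_n}\|f\|_{S_L}+\|f\|_{Z_L}\big)\|w\|_{S_M}\|w'\|_{S_N}.
\]
If $L\leq N$ and $\F w'$ is supported in $\big||\omega|-\phi_0\big|\leq d_L$, then $\|w'\|_{S_N}$ may be replaced by $\|w'\|_{L^\infty L^2}$.
\end{lemma}

\begin{proof}
Let $\xi_1+\xi_2+\xi_3=0$ and $\phi_i=\phi_0(|\xi_i|)$. Then
\[
(\phi_1+\phi_2)^2-\phi_3^2\geq2\big(\phi_1\phi_2-|\xi_1||\xi_2|\big)\geq\mu^2\frac{\max\{\phi_1,\phi_2\}}{\min\{\phi_1,\phi_2\}},
\]
and $\phi_1+\phi_2+\phi_3\leq4\max\{\phi_1,\phi_2\}$. If $\phi_3$ is the smallest of the three, we also have $\phi_1+\phi_2-\phi_3\geq\phi_1\geq\mu^2/\phi_3$. We obtain the classical bound
\[
|\pm\phi_1\pm\phi_2\pm\phi_3|\geq\frac{\mu^2}{4\min_i\phi_i}.
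\]
By the choice of $c_0$, it implies
\begin{equation}\label{nonres}
\iint(\Pi_{\leq d}f)(\Pi_{\leq d}w)(\Pi_{\leq d}w')\,dx\,dt=0\qquad\text{for }d=d_{\min\{L,N\}}.
\end{equation}

We will use the splitting
\begin{equation}\label{split}
ww'=(\Pi_{>d}w)w'+(\Pi_{\leq d}w)(\Pi_{>d}w')+(\Pi_{\leq d}w)(\Pi_{\leq d}w').
\end{equation}
For $d\geq d_{\min\{L,N\}}$, Lemma~\ref{LS}(b) bounds the first two terms in $L^2L^1$ by $Cd^{-1/2}\|w\|_{S_M}\|w'\|_{S_N}$.

\emph{Case $N<L$.} We may assume that $M\leq8L$, and we take $d=d_N$. The first two terms in \eqref{split} are paired with $f\in L^2L^\infty$. In the third, \eqref{nonres} allows us to replace $f$ by $\Pi_{>d}f$, and we estimate in $L^2L^2\times L^2L^\infty\times L^\infty L^2$. Since $d^{-1/2}\ls L^{1/2}$, the claim follows from Lemma~\ref{LS}(a).

\emph{Case $L\leq N$.} Now we may assume that $M\approx N$. Decompose
\[
f=\Pi_{\leq d_L}f+\sum_{d_L<d\leq L/16}\Pi_df+\Pi_{>L/16}f.
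\]
The last piece is estimated in $L^1L^\infty$. For each other piece, use \eqref{split} with the corresponding $d$. The first two terms contribute at most
\[
C\sum_{d\geq d_L}d^{-1/2}L^{\sigma_n-1/2}(\log L)^2\|f\|_{S_L}\|w\|_{S_M}\|w'\|_{S_N},
\]
which is acceptable. For $d=d_L$, the third term contributes nothing, by \eqref{nonres}.

It remains to treat the third term for $d>d_L$. The interacting frequencies satisfy $|\omega_i|=|\xi_i|+O(d)$, so one of the four factors in Heron's formula for the triangle with sides $|\xi_i|$ is $O(d)$. Two of these factors are always $O(L)$, and the other two are $O(M)$. The squared area is thus $O(M^2Ld)$. Hence the lines $\R\xi_2$ and $\R\xi_3$ make an angle $O(\theta)$ with $\R\xi_1$, where $\theta=(d/L)^{1/2}$.

Let $\bar A^\nu$ be the sharp Fourier projection onto the double cone of aperture $C\theta$ about $\R\nu$. The operator $\int A^\nu_{L,d}\,d\nu$ is multiplication by a constant comparable to $\theta^{n-1}$. Moreover, $\int\|\bar A^\nu\varphi\|_{L^2}^2\,d\nu\ls\theta^{n-1}\|\varphi\|_{L^2}^2$. The term in question is therefore at most
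\begin{multline*}
C\theta^{1-n}\iint\|A^\nu\Pi_df(t)\|_{L^\infty}\|\bar A^\nu\Pi_{\leq d}w(t)\|_{L^2}\|\bar A^\nu\Pi_{\leq d}w'(t)\|_{L^2}\,d\nu\,dt\\
\ls\|f\|_{Z_{L,d}}\|w\|_{L^\infty L^2}\|w'\|_{L^\infty L^2}.
\end{multline*}
There are $O(\log L)$ values of $d$, which proves the estimate.

Under the additional support assumption, $\Pi_{>d}w'=0$ for all $d\geq d_L$. The argument then uses only the $L^\infty L^2$ norm of $w'$.
\end{proof}

\section{Proof of the nonlinear bounds}\label{S7}

We now prove Proposition~\ref{Pkey}. We take $\eps$ so small that $e^{\Lambda\Theta(t)}\leq(2+t)^{\eta/4}$. Products are decomposed as
\[
B(u,u')=\sum_{L\leq M}B(u_L,u'_M)+\sum_{L<M}B(u_M,u'_L).
\]
By symmetry, we discuss only the first sum. A term contributes to frequency $N$ only if $M\geq N/8$. If $M>8N$, it contributes only if $L\geq M/4$. For $0\leq r\leq t$ and $M\geq N/8$, the weights satisfy
\begin{align}
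W_N(t)&\ls e^{-\Lambda(\Theta(t)-\Theta(r))}\Big(1+\frac{t-r}{N^2}\Big)^{\sigma/2}W_M(r),&&N\text{ high},\label{W1}\\
W_N(t)&\ls\Big(\frac{\min\{M,1\}}N\Big)^\beta\big(1+N^2(t-r)\big)^{\sigma/2}W_M(r),&&N\text{ low}.\label{W2}
\end{align}
By Lemma~\ref{LS}(a), for high $N$,
\begin{equation}\label{Yhigh}
\|v_N\|_{L^2L^\infty}\ls N^{-1/2-2\eta}\|v\|_\Y,\qquad\|v_N\|_{L^2L^2}\ls N^{1-\sigma_n-3\eta}\|v\|_\Y.
\end{equation}

\subsection*{Step I: low output frequencies}
Let $\alpha=1$ for $n\geq3$ and $\alpha=1/2$ for $n=2$. Define
\[
[u]=\|u\|_{L^\infty L^2}+\sup_M\frac{\|u_{\leq M}\|_{L^2L^\infty}}{\min\{1,M^{7/8}\}}+\sup_{M\leq N_0}M^\alpha\|u_M\|_{L^2L^2}+\sup_{M>N_0}M^{1/2}\|u_M\|_{L^2L^2}.
\]
By \eqref{disp2}, Lemma~\ref{Lsplit}, and \eqref{Yhigh}, we have $[z]+[y]\ls\eps$ and $[v]\ls\|v\|_\Y$. Let $F=B(u,u')$ and let $N$ be low. H\"older's inequality gives
\[
\|F\|_{L^2L^2}\ls[u][u'],\qquad\|F_N\|_{L^1L^2}\ls[u][u']\Big(1+\sum_{N/8\leq M\leq N_0}M^{-1/8}\Big)\ls N^{-1/8}[u][u'].
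\]

We apply Proposition~\ref{Plin}(i), using \eqref{disp2} for the oscillating part of $K$ and Bernstein's inequality for the remainder. This yields
\begin{align*}
\|K*F_N\|_{L^2L^2}&\ls\|F_N\|_{L^1L^2},\\
\|K*F_N\|_{L^2L^\infty}&\ls(N\Gamma_N+N^{n/2})\|F_N\|_{L^1L^2},\\
\|K*F_N\|_{L^1L^\infty}&\ls(\Gamma_N+N^{n/2})\|F_N\|_{L^1L^2}.
\end{align*}
Note that $\Gamma_N\ls N^{1/4}$. Also, $\|\hat K(\cdot,\xi)\|_{L^2}\ls1$ for $\rho\leq2N_0$, so $\|K*F_{\leq N_0}\|_{L^\infty L^2}\ls\|F\|_{L^2L^2}$. The low-frequency part of $\|K*F\|_\Y$ is thus $O([u][u'])$.

For the weighted norm, observe that the function
\[
(Ne^{-cN^2t}+e^{-\delta t})(1+N^2t)^{\sigma/2}
\]
is bounded in $L^2(0,\infty)$, uniformly for low $N$. Let $\langle u\rangle=\sup_{M,t}W_M(t)\|u_M(t)\|_{L^2}$. We use \eqref{W2} and the Cauchy--Schwarz inequality in time. The terms with $M\leq8N$ contribute $O([u]\langle u'\rangle)$ to $x_N(K*F)$. For $M>8N$ we use Bernstein's inequality from $L^1$ to $L^2$. Since $\beta\leq n/2$, these terms contribute at most
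\[
C\langle u'\rangle\sum_M\min\{M,1\}^{n/2}\sum_{M/4\leq L\leq M}\|u_L\|_{L^2L^2}\ls[u]\langle u'\rangle.
\]
Hence $x_N(K*F)\ls[u]\langle u'\rangle+[u']\langle u\rangle$. We apply this with $\langle z\rangle\ls\eps_q$ and $\langle v\rangle\leq\|v\|_{\X_\beta}$.

For products containing $y$, we use instead $\|P_NB(y,u)(r)\|_{L^2}\ls N^{n/2}\eps e^{-\delta r}[u]$. It gives $x_N(K*B(y,u))\ls\eps[u]$. Since $v^{\lin}_N=0$ for low $N$, the low-frequency parts of \eqref{k1}--\eqref{k4} are proved.

\subsection*{Step II: the $S_N$ bounds for $B(v,v')$}
From now on $N$ is high. Put $\gamma_L=\min\{L^{1/8},L^{-\eta}\}$, a summable sequence. If $w$ has frequency $M\geq L$, then
\begin{equation}\label{BE}
\|P_NB(v_L,w)\|_{S_N^*}\ls\gamma_L\|v\|_\Y\|w\|_{S_M}.
\end{equation}
For high $L$ this is Lemma~\ref{LT}. For low $L$ it follows from the $L^1L^\infty$ bound on $v_L$, and then it even holds in $L^1L^2$. Summing over $L\leq M$ and $M\geq N/8$ and using \eqref{D1}, we get
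\[
\|P_NK*B(v,v')\|_{S_N}\ls N^{-\sigma_n-3\eta}\|v\|_\Y\|v'\|_\Y.
\]

Next, \eqref{D2} and \eqref{W1} give, for any source $F$,
\[
x_N(K*F)\ls\sup_TW_N(T)\|\one_{I_N(T)}F_N\|_{S_N^*}.
\]
For high $M\geq N/8$, the window $I_N(T)$ is covered by at most $64$ windows $I_M(T')$ with $T-N^2\leq T'\leq T$. Lemma~\ref{LS}(c) and \eqref{W1} then show that
\[
W_N(T)\|\one_{I_N(T)}v'_M\|_{S_M}\ls x_M(v').
\]
For low $M\geq N/8$, this follows from \eqref{W1} alone. Apply \eqref{BE} with $w=\one_{I_N(T)}v'_M$. The contribution to $x_N(K*B(v,v'))$ is at most
\[
C\|v\|_\Y\Big(\sum_{N/8\leq M\leq8N}x_M(v')+\sum_{M>8N}M^{-\eta}x_M(v')\Big).
\]
Square summation in $N$ completes the proof of \eqref{k3}.

\subsection*{Step III: the $Z_N$ bound for $B(v,v')$}
Normalize $\|v\|_\Y=\|v'\|_\Y=1$ and let $F=P_NB(v,v')$. By \eqref{Yhigh}, $\|F\|_{L^1L^2}\ls N^{1-\sigma_n-3\eta}$. Thus \eqref{Z2} gives $\|\Pi_{>N/16}K*F\|_{L^1L^\infty}\ls N^{-3\eta}$.

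Fix $d_N<d\leq N/16$. Write $F=F'+F''$, where $F'$ collects the terms in which the lower frequency $L$ is high and exceeds $c_0/(4d)$. By \eqref{Z1} and \eqref{Yhigh},
\[
\|K*F'\|_{Z_{N,d}}\ls d^{-1}\sum_{L>c_0/(4d)}L^{-1/2}\sum_{M\geq N/8}M^{-1/2-2\eta}\ls d^{-1/2}N^{-1/2-2\eta}\ls N^{-2\eta}.
\]

Since $\Pi_d=\Pi_d\Pi_{\leq2d}$, we may replace $F''$ by $\Pi_{\leq2d}F''$. For each of its terms we claim that
\[
\|\Pi_{\leq2d}P_NB(v_L,v'_M)\|_{L^1L^2}\ls\gamma_L\|v'_M\|_{S_M}.
\]
For low $L$ this was noted after \eqref{BE}. For high $L$ we have $4d\leq d_L$, and in particular $L<N$. Testing against $G\in L^\infty L^2$ produces the function $w'=\Pi_{\leq2d}P_NG$. It satisfies the support assumption in the last part of Lemma~\ref{LT}, and the claim follows.

Summation gives $\|\Pi_{\leq2d}F''\|_{L^1L^2}\ls N^{-\sigma_n-3\eta}$. By \eqref{Z1}, $\|K*F''\|_{Z_{N,d}}\ls N^{-3\eta}$. This completes the proof of the first bound in \eqref{k2}.

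\subsection*{Step IV: the remaining terms at high output frequencies}
Lemmas~\ref{LD} and \ref{LZ} imply
\begin{gather}
N^{\sigma_n+3\eta}\|K*F_N\|_{S_N}+N^{2\eta}\|K*F_N\|_{Z_N}\ls N^{\sigma_n+3\eta}\|F_N\|_{L^1L^2},\label{L1a}\\
x_N(K*F)\ls\sup_TW_N(T)\int_0^Te^{-c(T-r)/N^2}\|F_N(r)\|_{L^2}\,dr.\label{L1b}
\end{gather}
By Minkowski's inequality, the high-frequency parts of $\|K*F\|_\Y$ and $\|K*F\|_{\X_\beta}$ are therefore bounded by
\[
C\int_0^\infty(1+r)^{\sigma/2}\|F(r)\|_{H^\sigma}\,dr.
\]
The version for measures covers $v^{\lin}$. The bound also covers all products containing $y$, because
\[
\|B(y,u)(r)\|_{H^\sigma}\ls\eps e^{-\delta r}\|u(r)\|_{H^\sigma},
\]
where $\|\ell(r)\|_{H^\sigma}\ls\eps$ and $\|v(r)\|_{H^\sigma}\ls(2+r)^{\eta/4}\|v\|_\E$.

Since $P_NQ(z)=0$, only $F=B(z,v)$ is left. Here
\[
\|F_N(r)\|_{L^2}\ls\Theta'(r)\sum_{N/4\leq M\leq4N}\frac{x_M(v)}{W_M(r)}.
\]
Estimates \eqref{L1b} and \eqref{W1} yield
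\[
x_N(K*F)\ls\sum_{M\approx N}x_M(v)\,\sup_T\int_0^T\Theta'(r)e^{-\Lambda(\Theta(T)-\Theta(r))}\,dr\leq\Lambda^{-1}\sum_{M\approx N}x_M(v).
\]
Finally, $\sigma\geq\sigma_n+4\eta$, so
\[
N^{\sigma_n+3\eta}\|F_N\|_{L^1L^2}\ls\|v\|_{\X_0}\int_0^\infty\Theta'(r)(2+r)^{-\eta/4}\,dr\ls\eps\|v\|_{\X_0}.
\]
The last step uses integration by parts and Lemma~\ref{Lsplit}(a). In view of \eqref{L1a}, the proof of Proposition~\ref{Pkey} is complete.\qed

\section{Blow-up at and below the threshold}\label{S8}

Let $k>0$ and $x=(x_1,x')$. We add a thin packet to a global solution $\psi^\circ$ with Schwartz data, possibly zero. We assume that $u^\circ=(\psi_t^\circ,\nabla\psi^\circ)$ satisfies
\begin{equation}\label{H}
\|(u^\circ,\partial_tu^\circ,\nabla u^\circ)\|_{L^\infty L^\infty}\leq1,\qquad\|\nabla u^\circ\|_{L^1L^\infty}+\|\nabla^2u^\circ\|_{L^1L^\infty}\leq1.
\end{equation}
Set
\[
\alpha_\pm=k\psi^\circ_t\pm\partial_1\psi^\circ,\qquad\varpi(t)=\exp\Big(-\int_0^t\alpha_-(r,re_1)\,dr\Big).
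\]
The factor $1/\varpi$ measures how much the background amplifies a short wave on the ray $x=te_1$.

Fix a nonzero function $0\leq f_0\in C_c^\infty(\{-1<x_1<0,\ |x'|<1\})$. For $A>0$ and $0<a\leq R\leq1$, let $f=Af_0(x_1/a,x'/R)$. We consider the data
\begin{equation}\label{data}
\Psi_0=\Psi_0^\circ+(0,\ f,\ kf^2+2k\psi_1^\circ f).
\end{equation}

\begin{proposition}\label{Pblow}
There are $a_0,C_0>0$, depending only on $n$, $g$, $k$, and $f_0$, with the following property. If $a\leq a_0$, $T=R^2/a$, and
\begin{equation}\label{cond}
A\geq C_0a^2\int_0^T\varpi\,dt,\qquad A\int_0^T\varpi^{-1}\,dt\geq C_0,
\end{equation}
then the solution with data \eqref{data} has $T^*\leq T$.
\end{proposition}

\begin{proof}
Suppose that $T^*>T$. Let $\varphi=\psi-\psi^\circ$, $\partial\varphi=(\varphi_t,\nabla\varphi)$, and $G=Q(u)-Q(u^\circ)$. The data are chosen so that $\psi_*-\psi_*^\circ=f$. By \eqref{Lap} and \eqref{KG},
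\begin{equation}\label{diff}
\varphi_{tt}-\Delta\varphi+\mu^2\varphi+\kappa_1*\varphi=G+\kappa_2*G+(g*p)(t)f,
\end{equation}
with $\varphi(0)=0$ and $\varphi_t(0)=f$.

The memory terms involve only earlier values at the same point $x$, and $|G|\leq C_T|\partial\varphi|$. The energy inequality on backward cones and Gronwall's lemma thus show that $\varphi(t)$ is supported within distance $t$ of the support of $f$. In particular, $\varphi=0$ for $x_1\geq t$. In the slab
\[
\Sigma_t=\{t-a\leq x_1\leq t\},
\]
the support lies in $|x'|\leq R+\sqrt{2at}\leq3R$. This part of the slab has bounded diameter and measure $O(V)$, where $V=aR^{n-1}$.

Let $\partial_\pm=\partial_t\pm\partial_1$. Then $\partial_t^2-\Delta=\partial_+\partial_--\Delta'$, and
\[
G=Q(\partial\varphi)+\alpha_-\partial_-\varphi+\alpha_+\partial_+\varphi+2\nabla'\psi^\circ\cdot\nabla'\varphi.
\]
Let $w$ solve $\partial_+w=-\alpha_-w$ with $w(0)=1$, so that $w(t,te_1)=\varpi(t)$. By \eqref{H}, the functions $\partial_t\log w$, $\nabla\log w$, and $\nabla^2\log w$ are bounded by a constant depending only on $n$ and $k$. Hence $w\approx\varpi(t)$ on the support of $\varphi(t)$ in $\Sigma_t$, and $\varpi(r)\approx\varpi(t)$ for $|t-r|\leq a$.

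Define
\[
J(t)=\int_{\Sigma_t}w\,(\partial_-\varphi-\alpha_+\varphi)\,dx,\qquad J(0)=\int f\,dx\approx AV.
\]
The slab moves with velocity $e_1$, so \eqref{diff} gives
\begin{multline*}
J'=\int_{\Sigma_t}w\Big(Q(\partial\varphi)+\Delta'\varphi+2\nabla'\psi^\circ\cdot\nabla'\varphi-(\mu^2+\partial_+\alpha_+-\alpha_+\alpha_-)\varphi\\
-\kappa_1*\varphi+\kappa_2*G+(g*p)f\Big)\,dx.
\end{multline*}
The last term is nonnegative. We integrate the second and third terms by parts in $x'$ and obtain
\[
J'\geq\varpi\int_{\Sigma_t}\Big(c|\partial\varphi|^2-C|\varphi|-C|\kappa_1|*|\varphi|-C|\kappa_2|*|G|\Big)\,dx.
\]

Since $\varphi$ vanishes at the front, $\int_{\Sigma_t}|\varphi|\leq a\int_{\Sigma_t}|\partial_1\varphi|$. If $x\in\Sigma_t$ lies in the support of $\varphi(r)$ for some $r\leq t$, then $r\geq t-a$ and $x\in\Sigma_r$. We also know that $\kappa_1\in L^1$, $\kappa_2\in L^\infty$, and $|G|\ls|\partial\varphi|^2+|\partial\varphi|$. Integrating in time and using Fubini's theorem, we find
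\[
J(t)\geq J(0)+\int_0^t\varpi(r)\int_{\Sigma_r}\big((c-Ca)|\partial\varphi|^2-Ca|\partial\varphi|\big)\,dx\,dr.
\]
For small $a$, Young's inequality on the support yields
\[
J(t)\geq J(0)-Ca^2V\int_0^T\varpi\,dr+c\int_0^t\varpi\,\|\partial\varphi\|_{L^2(\Sigma_r)}^2\,dr.
\]

Now $|J|\ls\varpi V^{1/2}\|\partial\varphi\|_{L^2(\Sigma_t)}$. If $C_0$ is large, the first condition in \eqref{cond} gives
\[
J(t)\geq H(t):=\frac{J(0)}2+\frac cV\int_0^t\frac{J^2}\varpi\,dr.
\]
Thus $H'\geq cH^2/(V\varpi)$ on $[0,T]$, which forces $\int_0^T\varpi^{-1}\,dt\ls V/J(0)\ls1/A$. For large $C_0$, this contradicts the second condition in \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) We may assume that $\sigma\geq1$. Take $\psi^\circ=0$, so that $\varpi=1$, and let $A=C_0a/R^2$. Then \eqref{cond} holds and $Aa\leq C_0$. Scaling gives
\[
\|\Psi_0\|_\sigma\ls AV^{1/2}a^{-\sigma}\ls a^{3/2-\sigma}R^{(n-5)/2},\qquad\|U_0\|_{L^1}\ls aR^{n-3}.
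\]
Choose $R=1$ if $n\leq5$ and $R=a$ if $n\geq6$. Both norms tend to zero with $a$.

(b) We construct a small background that amplifies as strongly as we wish. Take data $(0,\psi_1^\circ,0)$, with $\psi_1^\circ$ real,
\[
\hat\psi_1^\circ\in C_c^\infty(\{0<\rho<\rho_0\}),\qquad\|\psi_1^\circ\|_{L^2}=\eps'.
\]
For small $\eps'$, the proof of Theorem~\ref{T1} with $\sigma=10$ gives a global solution $u^\circ=z+y+v$.

For high $N$, the $\X_0$ bound gives
\[
\|v_N(t)\|_{W^{2,\infty}}\ls\eps'N^{7/2}(2+t)(N^2+t)^{-5}.
\]
Together with the $\Y$ bound at low frequencies, this shows that $\|y+v\|_{L^1W^{2,\infty}}\ls\eps'$. By \eqref{disp2}, $\|\nabla z\|_{L^1W^{1,\infty}}\ls\eps'$. In addition, $\|u^\circ\|_{L^\infty H^4}\ls\eps'$, and \eqref{psitt} controls $\psi^\circ_{tt}$. Hence \eqref{H} holds for small $\eps'$, whatever the shape of $\psi_1^\circ$.

Let $\psi^1$ solve the linear equation with the same data, so that $\tilde\psi^1=(1+\lambda)\hat\psi_1^\circ/D$. It differs from the linear part of $\psi^\circ$ only through the term $-k(\psi_1^\circ)^2$ in $\psi_*$, whose $L^1$ norm is $O(\eps'^2)$. By \eqref{disp2} and the bounds above,
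\[
\|u^\circ-(\psi^1_t,\nabla\psi^1)\|_{L^1L^\infty}\ls\eps'.
\]
The function $\psi^1$ decays exponentially, because its frequencies stay away from zero. Integration along the ray amounts to evaluating the Laplace transform at $\lambda=-i\xi_1$. Therefore $\varpi_\infty=\lim_{t\to\infty}\varpi(t)$ exists, is positive, and satisfies
\[
-\log\varpi_\infty=\frac1{(2\pi)^3}\int\mathfrak s(\xi)\hat\psi_1^\circ(\xi)\,d\xi+O(\eps'),\qquad\mathfrak s(\xi)=\frac{-i(k+1)\xi_1}{\rho^2(1-\tilde h(-i\xi_1))-\xi_1^2}.
\]

The denominator is $c_g^2\rho^2-\xi_1^2+O(\rho^3)$. Since $0<c_g<1$, the set
\[
\{N\leq\rho<2N,\ |\xi_1-c_g\rho|\leq N^2\}
\]
has measure comparable to $N^4$ for small $N$. On this set $|\mathfrak s|\gtrsim N^{-2}$. It follows that $\mathfrak s\notin L^2(\{\rho<\rho_0\})$.

Take $\hat\psi_1^\circ$ to be a positive multiple of $\overline{\mathfrak s}$ times a nonnegative radial cutoff. Then $\psi_1^\circ$ is real, because $\mathfrak s(-\xi)=\overline{\mathfrak s(\xi)}$. Letting the cutoff exhaust $\{0<\rho<\rho_0\}$, we can achieve $\varpi_\infty\leq\eps'$ while keeping $\|\psi_1^\circ\|_{L^2}=\eps'$.

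Fix such a background, and take $R=1$ and $A=2C_0\varpi_\infty a$. As $a\to0$, we have $a\int_0^{1/a}\varpi^{\pm1}\,dt\to\varpi_\infty^{\pm1}$. So \eqref{cond} holds for small $a$, and the solution blows up. Moreover,
\[
\|f\|_{H^{3/2}}\ls A/a\ls\eps',\qquad\|kf^2+2k\psi_1^\circ f\|_{H^{1/2}}\to0\quad(a\to0).
\]
Thus $\|\Psi_0\|_{3/2}\ls\eps'$, and $\eps'$ can be taken arbitrarily small.
\end{proof}

\section*{Conclusion and outlook}

In three dimensions, small solutions of the critical JMGT equation with type I memory are global for $\sigma>3/2$, with no assumption of integrability, and this fails for $\sigma\leq3/2$. The threshold is set by the Klein--Gordon mass that the memory induces. At the endpoint, long waves of small $L^2$ norm can amplify short ones by an arbitrarily large factor.

Several questions remain. For $n\geq4$ we have not closed the gap between $\max\{\frac32,\frac n2-1\}$ and $\frac n2$. Doing so would require a theory of solutions with unbounded $u$. We have not decided the endpoint $\sigma=3/2$ for data that are also small in $L^1$, in either two or three dimensions. Our existence proof does not cover $n=1$, where $\|u(t)\|_{L^\infty}$ is not expected to be integrable in time. Kernels with polynomial decay are also left open.

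\appendix

\section{Proof of Proposition~\ref{Plin}}\label{AA}

The function $-g'$ is nonnegative, nonincreasing, and integrable, so its sine transform is nonnegative. For $\omega>0$, this gives
\begin{equation}\label{sign}
-(1+\omega^2)\Im\tilde h(i\omega)=\int_0^\infty(g-g')\sin\omega t\,dt\geq\frac1\omega\int_0^\infty(-g')(1-\cos\omega t)\,dt>0.
\end{equation}
The last integral tends to $g(0)$ as $\omega\to\infty$. We have
\[
D=(1+\lambda)\big(\lambda^2+\rho^2(1-\tilde h)\big),\qquad\tilde h(0)<1.
\]
Hence $D$ has no zeros on the imaginary axis when $\rho>0$.

\subsection*{Bounded frequencies}
In the half-plane $\Re\lambda\geq-2\delta_1$ we have $\sup|\tilde h|<1$. The zeros of $D$ there solve $\lambda=\pm i\rho(1-\tilde h(\lambda))^{1/2}$, and so satisfy $|\lambda|\leq2\rho$. For small $\rho$, the implicit function theorem gives exactly two analytic branches. They have the stated expansion, with $\gamma_0=\frac12\int th\,dt>0$.

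The number of zeros in the right half-plane is locally constant in $\rho>0$, so it is zero for all $\rho>0$. By compactness, for $\rho_0\leq\rho\leq R$ there are no zeros in some half-plane $\Re\lambda\geq-\delta$.

We shift the Laplace inversion contour to $\Re\lambda=-\delta_1$ if $\rho\leq\rho_0$, and to $\Re\lambda=-\delta$ otherwise. On these lines, $|D|\gtrsim(1+|\lambda|)^3$. Each multiplier in \eqref{IE} and \eqref{ulin} is then a bounded multiple of $(\lambda+1)^{-1}$ plus a term that is $O((1+|\lambda|)^{-2})$. This gives the remainders. For $\rho\leq\rho_0$ we have $|\lambda_\pm|\approx|\partial_\lambda D(\lambda_\pm)|\approx\rho$, and the bounds on the residues $a_\pm$ and $\hat f^\pm$ follow.

\subsection*{Large frequencies}
In $\Re\lambda\geq-2\delta_1$, the function $m$ is bounded and analytic, and it tends to $\mu^2$ at infinity. Every zero of $\lambda^2+\rho^2+m$ in this half-plane lies within $O(1/\rho)$ of $\pm i\rho$. The equations $\lambda=\pm i(\rho^2+m(\lambda))^{1/2}$ are contractions there. So there are exactly two zeros,
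\[
\lambda_\pm=-\gamma(\rho)\pm i\phi(\rho)=\pm i\phi_0(\rho)+o(1/\rho).
\]
The same argument works for complex $\rho$ with $|\Im\rho|\leq\delta_1$. Cauchy's estimates for $\lambda_+-i\rho=O(1/\rho)$ then give $|\phi'-1|+|\phi''|\ls1/\rho$.

Taking imaginary parts in the equation for $\lambda_+$, we get
\[
2\gamma\phi=\Im m(\lambda_+)=\Im m(i\phi)+O(|\gamma|).
\]
Since $m=\lambda^2\tilde h/(1-\tilde h)$, inequality \eqref{sign} yields
\[
\Im m(i\phi)=-\frac{\phi^2\Im\tilde h(i\phi)}{|1-\tilde h(i\phi)|^2}\gtrsim\frac1\phi.
\]
Therefore $\gamma\gtrsim\rho^{-2}$.

Let $\tilde G=(\lambda,i\xi)/(\lambda^2+\rho^2+m)$. On the line $\lambda=-\delta_1+i\omega$,
\[
\Big|\tilde G-\frac{(\lambda,i\xi)}{\lambda^2+\rho^2}\Big|\ls\frac1{(\rho+|\omega|)\big(1+\big||\omega|-\rho\big|\big)^2}.
\]
Shift the inversion contour for this difference to that line. The residues at $\pm i\rho$ cancel the inverse transform of the subtracted term, and we obtain
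\begin{equation}\label{G}
\hat G(t)=\sum_\pm b_\pm e^{t\lambda_\pm}+O(\rho^{-1}e^{-\delta_1t}),\qquad b_\pm=\frac{(\lambda_\pm,i\xi)}{2\lambda_\pm+m'(\lambda_\pm)}=O(1).
\end{equation}
Since $K=G+\kappa_2*G$, the first bound in \eqref{Kbound} follows.

If $\big||\omega|-\phi\big|\leq1$, the second bound follows by taking the Laplace transform of \eqref{G}. Otherwise it follows from
\[
|\lambda^2+\rho^2+m|\gtrsim\big||\omega|-\phi\big|\,(\rho+|\omega|).
\]

Finally, if $g'(0+)>-\infty$, then $e^{2\delta_1t}g'$ has bounded variation, and $\tilde\kappa_1=O(1/|\lambda|)$. Hence $\phi=\phi_0+O(\rho^{-2})$, and \eqref{Kbound} also holds with $\phi_0$.\qed

\section{Proof of Lemma~\ref{Ldisp}}\label{AB}

The bound $N^n$ is trivial. We use polar coordinates and distinguish two regions.

If $|x|\leq\frac12|t|\inf\varphi'$, the radial derivative of the phase is at least $c|t|$ in absolute value. One integration by parts in $\rho$ bounds the integral by $CN^{n-1}/|t|$.

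If $|x|\gtrsim|t|$, we use the decay $O((\rho|x|)^{-(n-1)/2})$ of the Fourier transform of the surface measure on the sphere; see \cite[Chapter VIII]{Ste}. This proves \eqref{disp1}.

Now let $n=2$, $\varphi=\phi_0$, and $|x|\gtrsim|t|\geq1$. The angular integral is a sum of terms $e^{\pm i\rho|x|}b(\rho|x|)$, where $b$ is a symbol of order $-1/2$. Since $\phi_0''\approx N^{-3}$, van der Corput's lemma gives the bound
\[
CN(N|t|)^{-1/2}(|t|N^{-3})^{-1/2}=CN^2/|t|.
\]

It remains to prove \eqref{disp2}. Write $\lambda_\pm=-\gamma\pm i\varphi$. At frequency $N$ we have $\gamma\approx N^2$, and $\varphi$ satisfies the hypotheses of \eqref{disp1}. Let $J_j=[jN^{-2},(j+1)N^{-2}]$. The integral of the right-hand side of \eqref{disp1} over $|t|\leq N^{-2}$ is $O(\Gamma_N^2)$. The $TT^*$ argument therefore gives
\[
\|e^{\pm it\varphi(|\nabla|)}f\|_{L^2(J_j;L^\infty)}\ls\Gamma_N\|f\|_{L^2}.
\]
Next write $e^{-t\gamma}=\int_t^\infty\gamma e^{-r\gamma}\,dr$ and apply Minkowski's inequality. We obtain
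\[
\|e^{t\lambda_\pm(|\nabla|)}f\|_{L^2(J_j;L^\infty)}\ls e^{-cj}\Gamma_N\|f\|_{L^2}.
\]
Summing over $j\geq0$, with H\"older's inequality on each $J_j$ for the $L^1$ norm, proves \eqref{disp2}.\qed

\end{document}
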